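\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The amoeba dimension of a real linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Eggleston, Pendavingh, Rau and Yuen expressed the amoeba dimension of a complex subspace of $\CC^n$ as a minimum over partitions of the coordinates. We extend their formula to all real subspaces of $\CC^n$, and to any combination of moduli and arguments. The new formula contains a parity term, which we trace to two sources: complex structures, and quadrics $\sum c_e|z_e|^2=0$. We also prove that the formula can be evaluated in deterministic polynomial time, and that its tropical version holds for all matroids.
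\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix a finite set $E$ and a \emph{real} vector subspace $V\subseteq\CC^E$ on which no coordinate $z_e$ vanishes identically. The amoeba $\cA(X)$ of $X:=V\cap(\CC^*)^E$ is its image under
\[ \Log:(\CC^*)^E\to\RR^E,\quad z\mapsto(\log|z_e|)_{e\in E}, \]
and $\dim_\RR\cA(X)$ is the maximal rank of the derivative of $\Log$ on $X$. Write $V_S$ for the projection of $V$ to $\CC^S$. For $V$ closed under multiplication by $i$, the main theorem of \cite{DEPRY} is
\begin{equation}\label{eq:Old}
\dim_\RR\cA(X)=\min\sum_{j=1}^k(2\dim_\CC V_{P_j}-1),
\end{equation}
where $\{P_1,\ldots,P_k\}$ runs over the partitions of $E$ into nonempty parts. Each $-1$ accounts for the circle that acts on $V_{P_j}$ by scalars. A real subspace need not carry such an action, and its amoeba can lose dimension for a different reason. Our aim is a formula and an algorithm that apply to every real subspace.

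\subsection{The paired matroid of $V$}
Let $\bar E=\{\bar e\mid e\in E\}$ be a disjoint copy of $E$, and put $\hat S:=\{e,\bar e\mid e\in S\}$ for $S\subseteq E$. A \emph{paired matroid} is a loopless matroid $N$ on $\hat E$. We write $\rho(S)$ for the rank of $\hat S$ in $N$. The $\CC$-linear dependencies among the functions $z_e,\bar z_e:V\to\CC$ define a paired matroid $N_V$, for which $\rho(S)=\dim_\RR V_S$.

A \emph{selection} of $S$ is a subset of $\hat S$ that contains exactly one of $e,\bar e$ for each $e\in S$. A set $C\subseteq E$ is \emph{critical} if it is minimal among the nonempty sets with $\rho(C)\leq|C|$. Minimality and looplessness give $\rho(C)=|C|$, so the independent selections of $C$ are bases of $\hat C$. We call $C$ \emph{even} if any two of them differ in an even number of pairs.

\subsection{Main results}\label{ssec:Main}

\begin{thm}\label{thm:Main}
For every real subspace $V$ as above,
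\begin{equation}\label{eq:Main}
\dim_\RR\cA(X)=\min\sum_{j=1}^k\big(\dim_\RR V_{P_j}-\eps(P_j)\big),
\end{equation}
where $\{P_1,\ldots,P_k\}$ runs over the partitions of $E$. Here $\eps(P)=1$ if every critical subset of $P$ is even in $N_V$, and $\eps(P)=0$ otherwise.
\end{thm}

\begin{example}\label{ex:Complex}
If $V$ is a complex subspace with matroid $M$, then $N_V$ is the direct sum of a copy of $M$ on $E$ and a copy on $\bar E$. In such a direct sum, all bases of $\hat C$ have equally many elements in $\bar E$. Hence $\eps\equiv1$, and \eqref{eq:Main} becomes \eqref{eq:Old}.
\end{example}

\begin{example}
The numbers $\dim_\RR V_S$ alone do not determine the answer. They agree for $\{(z,z)\mid z\in\CC\}$ and $\{(z,2z+\bar z)\mid z\in\CC\}$, and in both cases $E$ is critical. It is even only in the first case, and the amoeba dimensions are $1$ and $2$.
\end{example}

\begin{example}\label{ex:Bottema}
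The following space underlies Bottema's mechanism; see \cite{JKT}:
\[ V=\{(p-q,\ p+q,\ p-\bar q,\ p+\bar q)\mid p,q\in\CC\}. \]
Its only critical set is $\{1,2,3,4\}$. The parallelogram law gives $|z_1|^2+|z_2|^2=|z_3|^2+|z_4|^2$, so this set is even and the amoeba has dimension $3$. Since $\dim_\RR V_{\{1,3\}}=3$, no conjugation of coordinates turns $V$ into a complex subspace.
\end{example}

Theorem~\ref{thm:Main} is a case of a result on pairs of linear forms. Give each $e\in E$ a \emph{gain} $\lambda_e\in\CC^*$, and give a selection $T$ the gain $\prod_{\bar e\in T}\lambda_e$. A critical set of a paired matroid is \emph{balanced} if all its independent selections have the same gain. When all gains are $-1$, balanced means even. From now on, $\eps(P)=1$ if all critical subsets of $P$ are balanced, and $\eps(P)=0$ otherwise. Define
\[ r'(S):=\min\Big\{\sum_{j=1}^k(\rho(P_j)-\eps(P_j))\ \Big|\ \{P_1,\ldots,P_k\}\text{ is a partition of }S\Big\}. \]
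Call $S$ \emph{sparse} if $\rho(S')\geq|S'|$ for all $S'\subseteq S$ and $S$ contains no balanced critical set.

A \emph{system} is a family $(a_e,b_e,\lambda_e)_{e\in E}$ in which $a_e,b_e$ are nonzero linear forms on a finite-dimensional complex vector space $U$ and $\lambda_e$ is a gain. Its paired matroid is represented by $e\mapsto a_e$, $\bar e\mapsto b_e$. We write $W_S$ for the span of the $a_e,b_e$ with $e\in S$.

\begin{thm}\label{thm:Forms}
For every system and every $S\subseteq E$, the differentials
\[ \omega_e:=d\log a_e-\lambda_e\,d\log b_e\qquad(e\in S) \]
have rank $r'(S)$ at a general point of $U$. They are independent there if and only if $S$ is sparse.
\end{thm}

For $a_e=z_e$ and $b_e=\bar z_e$, the gain $-1$ gives $2\,d\log|z_e|$ and the gain $1$ gives $2i\,d\arg z_e$. Pairs may be repeated. So Theorem~\ref{thm:Forms} computes the dimension of the image of $X$ under any list of moduli and arguments of coordinates, which goes beyond \eqref{eq:Old} also for complex $V$. By the Jacobian criterion, it also computes the transcendence degree of any family of products of two linear forms.

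The next result shows that Examples~\ref{ex:Complex} and~\ref{ex:Bottema} display the only two causes of evenness. Consider a \emph{critical system}, that is, one whose index set $C$ is critical. We call it
\begin{itemize}
\item \emph{split} if there are an automorphism $\theta$ of $W_C$ and scalars $\tau_e$ with $\theta a_e=\tau_ea_e$ and $\theta b_e=\lambda_e\tau_eb_e$ for all $e\in C$;
\item \emph{isotropic} if all gains are $-1$ and $\sum_{e\in C}c_ea_eb_e=0$ for some nonzero scalars $c_e$.
\end{itemize}
A \emph{cut} is a partition $\{C_1,C_2\}$ of $C$ with $|C_1|,|C_2|\geq2$ such that $W_0:=W_{C_1}\cap W_{C_2}$ has dimension $2$. Given a basis $a_0,b_0$ of $W_0$ and a gain $\lambda_0$, adjoining $(a_0,b_0,\lambda_0)$ to both sides gives smaller systems $C_1+0$ and $C_2+0$. We call $C$ their \emph{$2$-sum with gain $\lambda_0$}.

\begin{thm}\label{thm:Structure}
A critical system is balanced if and only if it is split, or isotropic, or a $2$-sum with gain $-1$ of two balanced critical systems.
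\end{thm}

\begin{cor}\label{cor:Structure}
A critical set $C$ of $N_V$ without cuts is even if and only if $V_C$ becomes a complex subspace after conjugating some coordinates, or lies on a quadric $\sum_{e\in C}c_e|z_e|^2=0$ with $0\neq c\in\RR^C$.
\end{cor}

Although the definition of $\eps$ involves exponentially many selections, the formula is efficiently computable.

\begin{thm}\label{thm:Algorithm}
Given a system over $\QQ(i)$, one can compute $r'(E)$ and a partition attaining it in deterministic polynomial time. In particular, this holds for \eqref{eq:Main} when $V$ is given as the real span of vectors in $\QQ(i)^E$.
\end{thm}

Proposition~\ref{prop:Three} shows that an extension of this algorithm from the coordinate planes $\CC=\RR^2$ to blocks $\RR^3$ would solve Edmonds' problem on symbolic determinants. For general products of three or more linear forms we do not know a deterministic polynomial-time algorithm.

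\subsection{Arbitrary matroids}
The matroid fan $\Sigma(N)\subseteq\RR^{\hat E}$ consists of the vectors $u$ for which every set $\{g\mid u_g\geq t\}$ is a flat of $N$. For $S\subseteq E$ put $\pi_S(u):=(u_e-\lambda_eu_{\bar e})_{e\in S}$.

\begin{thm}\label{thm:Tropical}
Let $N$ be any paired matroid, representable or not, with rational gains. Then $r'$ is the rank function of a matroid on $E$, and $r'(S)=\dim\pi_S(\Sigma(N))$ for all $S\subseteq E$.
\end{thm}

The case $N=M\oplus M$ yields the conjecture in \cite[\S1.4]{DEPRY}, which concerns the formula for amoeba dimensions from \cite{DRY}.

\begin{cor}\label{cor:Braid}
Let $M$ be a loopless matroid on $E$. Among all subspaces $R\subseteq\RR^E$, the quantity $2\dim(\Sigma(M)+R)-\dim R$ is minimised by one defined by equations of the form $x_e=x_f$.
\end{cor}

\subsection{Earlier work}
The closest results assume that the $a_e$ and the $b_e$ span independent subspaces. In that case, with gains $-1$, Theorem~\ref{thm:Forms} is Bernstein's theorem on the Hadamard product of two linear spaces \cite{Ber}. Bernstein also proves the corresponding case of Theorem~\ref{thm:Tropical}, so Corollary~\ref{cor:Braid} can be deduced from his work as well. Our use of chains of flats in \S\ref{ssec:Lower} is a non-bipartite version of his. Antolini, Dewar and Tanigawa \cite{ADT} derive both Bernstein's theorem and \eqref{eq:Old} from Lov\'asz's geometric Dilworth truncation \cite{Lov}, which also gives the case $\lambda\equiv1$ of Theorem~\ref{thm:Forms}. In all these situations $\eps\equiv1$.

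Certain real subspaces defined by graphs with reflection or odd dihedral symmetry are treated in \cite{JKT}. The terms ``gain'' and ``balanced'', and the shape of $r'$, are modelled on the matroids of gain graphs \cite{Zas} and on Whittle's lifts of Dilworth truncations \cite{Whi}. Theorems~\ref{thm:Structure} and~\ref{thm:Algorithm} rely on results about matrices with equal principal minors \cite{HL,Loe,CGGR}.

\subsection{Organisation}
Section~\ref{sec:Proof} contains the proofs of Theorems~\ref{thm:Main} and~\ref{thm:Forms}; these use only elementary matroid theory and do not assume \eqref{eq:Old}. Sections~\ref{sec:Structure}, \ref{sec:Tropical} and~\ref{sec:Algorithm} treat Theorems~\ref{thm:Structure}, \ref{thm:Tropical} and~\ref{thm:Algorithm}, respectively.

\section{Proof of Theorems~\ref{thm:Main} and~\ref{thm:Forms}}\label{sec:Proof}

Throughout, $N$ is a paired matroid of rank $m$ with gains $\lambda_e$. We use Rado's theorem \cite[Ch.~41]{Sch}: a set $S$ has an independent selection if and only if $\rho(S')\geq|S'|$ for all $S'\subseteq S$.

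\subsection{From sparse sets to partitions}

\begin{prop}\label{prop:Rank}
Suppose that the sparse sets are the independent sets of a matroid $M'$. Then $M'$ has rank function $r'$, and $r'(S)$ is attained by the partition into connected components of $M'|S$.
\end{prop}

\begin{proof}
Let $P\neq\emptyset$ and let $I\subseteq P$ be sparse. Then $|I|\leq\rho(I)\leq\rho(P)$. If $|I|=\rho(P)$, then $I$ contains a critical set, which is unbalanced, so that $\eps(P)=0$. Hence $|I|\leq\rho(P)-\eps(P)$ in all cases. Summing over the parts of a partition shows that the rank of $S$ is at most $r'(S)$.

It remains to show that each component $P$ of $M'|S$ has rank at least $\rho(P)-\eps(P)$. A loop of $M'$ is a balanced critical singleton, and then $\rho(P)-\eps(P)=0$. So assume that $P$ is not a loop. Consider the submodular function $x(J):=\rho(J)-|J|$, which is nonnegative on sparse sets. If $\eps(P)=0$, let $J_0\subseteq P$ be an unbalanced critical set; otherwise let $J_0\subseteq P$ be a singleton. In both cases $J_0$ is sparse and $x(J_0)\leq\eps(P)$. Extend $J_0$ to a basis $I$ of $M'|P$.

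For $e\in P\setminus I$, let $I_e+e$ be the fundamental circuit of $e$. As it is minimally non-sparse, there are two possibilities.
\begin{enumerate}
\item We have $\rho(I_e+e)<|I_e+e|$. Then $\rho(I_e)=\rho(I_e+e)=|I_e|$.
\item The set $I_e+e$ is critical. Then $x\geq1$ on the nonempty subsets of $I_e$, and $\rho(I_e)=\rho(I_e+e)=|I_e|+1$.
\end{enumerate}
It follows that $\rho(P)=\rho(I)$, and that $x(I_e)\leq x(J)$ for every nonempty $J\subseteq I_e$. Thus, whenever $J\subseteq I$ meets $I_e$,
\[ x(J\cup I_e)\leq x(J)+x(I_e)-x(J\cap I_e)\leq x(J). \]
Since $M'|P$ is connected, for each nonempty $J\subsetneq I$ some $I_e$ meets both $J$ and $I\setminus J$. So we can enlarge $J_0$ step by step to $I$ without increasing $x$. This gives $\rho(P)-|I|=x(I)\leq\eps(P)$.
\end{proof}

\subsection{Independent sets are sparse}
For a critical set $C$ of a system, define
\[ \Delta_C(w):=\bigwedge_{e\in C}(a_e-w_eb_e)\ \in\ \textstyle\bigwedge^{|C|}W_C\cong\CC. \]
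This is a polynomial in the $w_e$, whose monomials are the products $\prod_{\bar e\in T}w_e$ for the independent selections $T$ of $C$. Write $\lambda w:=(\lambda_ew_e)_e$, and call a polynomial $f$ \emph{pure of gain $\kappa$} if $f(\lambda w)=\kappa f(w)$. Then $C$ is balanced if and only if $\Delta_C$ is pure.

\begin{prop}\label{prop:Upper}
If the $\omega_e$ with $e\in S$ are independent at a point $p\in U$ where no $a_e$ or $b_e$ vanishes, then $S$ is sparse.
\end{prop}

\begin{proof}
Put $w_e:=a_e(p)/b_e(p)$. The value of $\omega_e$ at $p$ is the linear form $(a_e-\lambda_ew_eb_e)/a_e(p)$. It lies in $W_{\{e\}}$, so $\rho(S')\geq|S'|$ for all $S'\subseteq S$.

Let $C\subseteq S$ be critical. The forms $a_e-w_eb_e$ with $e\in C$ vanish at $p$, so they do not span $W_C$. Hence $\Delta_C(w)=0$. On the other hand, the independence of the $\omega_e$ says that $\Delta_C(\lambda w)\neq0$. So $\Delta_C$ is not pure.
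\end{proof}

\subsection{Sparse sets are independent}\label{ssec:Lower}
For $t\in\{e,\bar e\}$, let $t^*$ be the other element of this pair. Put $\mu_e:=\lambda_e$ and $\mu_{\bar e}:=\lambda_e^{-1}$. Replacing $t$ by $t^*$ in a selection multiplies its gain by $\mu_t$.

Let $T$ be an independent selection of $S$, and extend it to a basis $B$ of $N$. The \emph{exchange digraph} has vertex set $B$. It has an arc from each $t\in T$ to every element of the minimal subset of $B$ that spans $t^*$. Loops are allowed, and count as directed cycles of length one. Since $N$ is loopless, each $t\in T$ has an outgoing arc, while the elements of $B\setminus T$ have none.

For $S'\subseteq S$ we have $\rho(S')\geq|S'|$, with equality if and only if no arc leaves $T\cap\hat{S'}$. This proves the following lemma, in which a strong component is \emph{terminal} if no arc leaves it.

\begin{lm}\label{lm:Terminal}
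The terminal strong components of the exchange digraph are the singletons in $B\setminus T$ and the sets $T\cap\hat C$ with $C\subseteq S$ critical. In particular, the critical subsets of $S$ are pairwise disjoint. \qed
\end{lm}

Note that the arcs starting in $T\cap\hat C$ depend only on $T\cap\hat C$. The next proof is the shortest-cycle argument familiar from matroid intersection.

\begin{lm}\label{lm:Cycle}
An unbalanced critical set $C$ has an independent selection whose exchange digraph contains an induced directed cycle $O$ with $\prod_{t\in O}\mu_t\neq1$.
\end{lm}

\begin{proof}
Choose independent selections $T,T'$ of $C$ with different gains and with $|T\setminus T'|$ minimal, and consider the digraph of $T$. For $t\in T\setminus T'$, the element $t^*\in T'$ is not spanned by $T\cap T'$. So there is an arc from $t$ to an element of $T\setminus T'$. Hence $T\setminus T'$ contains a directed cycle, and a shortest such cycle $O$ is induced.

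In the contraction $N/(T\setminus O)$, each $t^*$ with $t\in O$ is parallel to the successor of $t$ on $O$. Replacing all $t\in O$ by $t^*$ therefore gives an independent selection $T''$, which is closer to $T'$ than $T$ is. By minimality, $T''$ has the same gain as $T'$. Thus its gain differs from that of $T$, and the ratio is $\prod_{t\in O}\mu_t$.
\end{proof}

Given a maximal chain of flats $\emptyset=F_0\subset F_1\subset\cdots\subset F_m=\hat E$, put
\begin{equation}\label{eq:v}
h(g):=\min\{j\mid g\in F_j\}\quad(g\in\hat E),\qquad v_e:=\delta_{h(e)}-\lambda_e\delta_{h(\bar e)}\quad(e\in E),
\end{equation}
where $\delta_1,\ldots,\delta_m$ is the standard basis of $\CC^m$.

\begin{prop}\label{prop:Flag}
If $S$ is sparse, then for some maximal chain of flats the vectors $v_e$ with $e\in S$ are linearly independent.
\end{prop}

\begin{proof}
By Rado's theorem, $S$ has an independent selection $T$. For each of the pairwise disjoint critical sets $C\subseteq S$, replace $T\cap\hat C$ by a selection from Lemma~\ref{lm:Cycle}, with cycle $O_C$. This exchanges one basis of $\hat C$ for another, so $T$ stays independent. Extend $T$ to a basis $B$, and put
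\[ B_0:=(B\setminus T)\cup\bigcup_CO_C. \]
By Lemma~\ref{lm:Terminal}, every vertex has a directed path to $B_0$. Order $B$ as $g_1,\ldots,g_m$ by non-increasing distance to $B_0$, and let $F_j$ be the closure of $\{g_1,\ldots,g_j\}$.

For $t\in T$, let $s(t)$ be the last out-neighbour of $t$ in this order. Then $h(t^*)=h(s(t))$. Up to nonzero scalars, the vectors in question are therefore $\delta_{h(t)}-\mu_t\delta_{h(s(t))}$ for $t\in T$. If $t\notin B_0$, then $s(t)$ is closer to $B_0$ than $t$ is. If $t\in O_C$, then all out-neighbours of $t$ lie in $\hat C$. As $O_C$ is induced, the only one in $B_0$ is the successor of $t$ on $O_C$, so this successor is $s(t)$.

Suppose that $\sum_{t\in T}c_t(\delta_{h(t)}-\mu_t\delta_{h(s(t))})=0$. If $c_t\neq0$ for some $t\notin B_0$, take such a $t$ farthest from $B_0$. The coefficient of $\delta_{h(t)}$ in the sum is then $c_t$, a contradiction. So $c$ is supported on the cycles $O_C$, where it satisfies $c_{s(t)}=\mu_tc_t$. Since $\prod_{t\in O_C}\mu_t\neq1$, we conclude that $c=0$.
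\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Forms}]
Let $S$ be sparse, and take a chain as in Proposition~\ref{prop:Flag}. For $j=1,\ldots,m$, let $y_j$ be the form that represents some element of $F_j\setminus F_{j-1}$. These forms are independent. The form representing $g\in\hat E$ is $\ell=\sum_{j\leq h(g)}\kappa_jy_j$ with $\kappa_{h(g)}\neq0$, and
\[ d\log\ell=\sum_{j\leq h(g)}\frac{\kappa_jy_j}{\ell}\,d\log y_j. \]
Evaluate at a point where $y_j=\tau^j$ for all $j$, and let $\tau\to\infty$. The vector of coefficients tends to $\delta_{h(g)}$. Hence the vector of coefficients of $\omega_e$ tends to $v_e$. So the $\omega_e$ with $e\in S$ are independent for large $\tau$, and therefore at a general point.

Together with Proposition~\ref{prop:Upper}, this shows that the sparse sets are the independent sets of the matroid represented by the $\omega_e$ at a general point. Now apply Proposition~\ref{prop:Rank}.
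\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $U:=V\otimes_\RR\CC$, let $a_e,b_e$ be the complex-linear extensions of $z_e,\bar z_e$, and let $\lambda_e=-1$. This system has paired matroid $N_V$. At a point of $X$, the form $\omega_e$ is the complex-linear extension of $2\,d\log|z_e|$. Since $X$ is Zariski dense in $U$, the maximal rank of $d\Log$ on $X$ is the rank of the $\omega_e$ at a general point of $U$. This is $r'(E)$ by Theorem~\ref{thm:Forms}.
\end{proof}

\section{The structure of balanced critical sets}\label{sec:Structure}

In this section we fix a critical system with index set $C$.

\subsection{Principal minors}\label{ssec:Minors}
Replacing a triple $(a_e,b_e,\lambda_e)$ by $(b_e,a_e,\lambda_e^{-1})$ affects none of the notions in Theorem~\ref{thm:Structure}. So by Rado's theorem we may assume that the $a_e$ form a basis of $W_C$. Write $b_e=\sum_fK_{ef}a_f$ and $\Lambda:=\diag(\lambda)$. Up to a scalar, $\Delta_C(w)=\det(I-\diag(w)K)$, which has constant term $1$. Hence
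\begin{equation}\label{eq:PME}
C\text{ is balanced}\iff K\text{ and }\Lambda K\text{ have the same corresponding principal minors.}
\end{equation}
For a partition $\{C_1,C_2\}$ of $C$ we have $\rho(C_1)=|C_1|+\operatorname{rk}K[C_1,C_2]$. As $C$ is critical, no such block $K[C_1,C_2]$ is zero; that is, $K$ is irreducible. Moreover, a partition with $|C_1|,|C_2|\geq2$ is a cut exactly when $K[C_1,C_2]$ and $K[C_2,C_1]$ both have rank one.

We use the following theorem of Hartfiel and Loewy \cite{HL,Loe}. \emph{If $K$ is irreducible and has no cut, and $K'$ has the same corresponding principal minors as $K$, then $K'=D^{-1}KD$ or $K'=D^{-1}K^{\mathsf T}D$ for an invertible diagonal matrix $D$.}

\begin{lm}\label{lm:NoCut}
A balanced critical system without cuts is split or isotropic.
\end{lm}

\begin{proof}
The system is split as soon as there are nonzero scalars $\tau_e$ with
\begin{equation}\label{eq:Tau}
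\tau_f=\lambda_e\tau_e\quad\text{whenever }K_{ef}\neq0,
\end{equation}
for then we can define $\theta a_f:=\tau_fa_f$. Apply the theorem above to $K'=\Lambda K$, and write $D=\diag(c)$. If $\Lambda K=D^{-1}KD$, then $\tau=c$ satisfies \eqref{eq:Tau}.

Otherwise $\lambda_ec_eK_{ef}=c_fK_{fe}$ for all $e,f$. Using this twice gives $\lambda_e\lambda_f=1$ whenever $K_{ef}\neq0$. By irreducibility, all gains lie in $\{\gamma,\gamma^{-1}\}$ for some $\gamma$. If $\gamma=-1$, then $DK$ is skew-symmetric, so $\sum_ec_ea_eb_e=\sum_{e,f}c_eK_{ef}a_ea_f=0$ and the system is isotropic. If $\gamma\neq-1$, then \eqref{eq:Tau} holds with $\tau_e:=1$ for $\lambda_e=\gamma$ and $\tau_e:=\gamma$ for all other $e$.
\end{proof}

\subsection{Cuts}

\begin{lm}\label{lm:Cut}
Let $\{C_1,C_2\}$ be a cut. For every choice of $(a_0,b_0,\lambda_0)$, the systems $C_1+0$ and $C_2+0$ are critical. Furthermore:
\begin{enumerate}
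\item if $C_1+0$ is balanced, then $C$ is balanced if and only if $C_2+0$ is;
\item if $C$ is balanced, then $C_1+0$ is balanced for some choice of $(a_0,b_0,\lambda_0)$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $\rho(C_1)+\rho(C_2)=|C|+2$ and $\rho(C_j)>|C_j|$. Hence $\rho(C_j+0)=\rho(C_j)=|C_j|+1$. For $S\subsetneq C_1$ we have $(W_S+W_0)\cap W_{C_2}=W_0$, and so
\[ \rho(S+0)=\rho(S\cup C_2)-\rho(C_2)+2\geq|S|+2. \]
Nonempty subsets $S\subseteq C_1$ satisfy $\rho(S)>|S|$ as well. Thus $C_1+0$ is critical, and likewise $C_2+0$.

Let $\nu_j$ be the wedge product of a basis of a complement of $W_0$ in $W_{C_j}$. Modulo multiples of $a_0\wedge b_0$, we can write
\[ \bigwedge_{e\in C_1}(a_e-w_eb_e)\equiv\nu_1\wedge(p_1a_0+p_2b_0),\qquad
\bigwedge_{e\in C_2}(a_e-w_eb_e)\equiv\nu_2\wedge(q_1a_0+q_2b_0), \]
with polynomials $p_1,p_2$ in the variables of $C_1$ and $q_1,q_2$ in those of $C_2$. The omitted terms vanish when wedged with an element of $W_0$. So, up to nonzero scalars,
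\begin{equation}\label{eq:TwoSum}
\Delta_C=p_1q_2-p_2q_1,\qquad\Delta_{C_1+0}=p_2+w_0p_1,\qquad\Delta_{C_2+0}=q_2+w_0q_1.
\end{equation}
By changing the basis $a_0,b_0$, we can apply any invertible linear transformation to $(p_1,p_2)$.

We claim that $p_1,p_2$ are linearly independent. If not, we may choose the basis so that $p_2=0$. Then no independent selection of $C_1+0$ uses $a_0$. But $\rho(S)\geq|S|+1$ for all nonempty $S\subseteq C_1$, so by Rado's theorem $C_1$ has a selection that is independent modulo $a_0$. This contradiction proves the claim. Likewise, $q_1,q_2$ are linearly independent.

(1) By \eqref{eq:TwoSum}, the polynomials $p_1,p_2$ are pure, with gains $\kappa,\lambda_0\kappa$ for some $\kappa$. As they are independent, $\Delta_C$ is pure of gain $\kappa'$ if and only if $q_1,q_2$ are pure with gains $\kappa'/(\lambda_0\kappa)$ and $\kappa'/\kappa$. Such a $\kappa'$ exists if and only if $q_2+w_0q_1$ is pure.

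(2) Regard $\Delta_C$ as a polynomial in the variables of $C_2$. Its coefficients are pure. Since $q_1,q_2$ are independent, these coefficients span the same space as $p_1,p_2$. So we can choose $a_0,b_0$ such that $p_1$ and $p_2$ are pure. Now let $\lambda_0$ be the gain of $p_2$ divided by that of $p_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Structure}}

\begin{proof}
In a split system, every independent selection is an eigenbasis of $\theta$, and so has gain $\det\theta/\prod_e\tau_e$. In an isotropic system, the $\omega_e=d\log(a_eb_e)$ are dependent. Then $C$ is not sparse by Theorem~\ref{thm:Forms}, so it is balanced. A $2$-sum of balanced systems is balanced by Lemma~\ref{lm:Cut}(1).

For the converse we use induction on $|C|$. By Lemma~\ref{lm:NoCut} we may assume that $C$ has a cut. By Lemma~\ref{lm:Cut}, it is then a $2$-sum of balanced critical systems $C_1+0$ and $C_2+0$, with some gain $\lambda_0$. We are done if $\lambda_0=-1$, so assume otherwise. Then neither summand is isotropic.

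If both are split, scale their automorphisms so that they agree on $a_0$. They then also agree on $b_0$, and hence combine to an automorphism of $W_{C_1}+W_{C_2}$. So $C$ is split.

In the remaining case one summand, say $C_1+0$, is by induction a $2$-sum with gain $-1$ of balanced systems, along a cut $\{C',C''+0\}$. Since $W_{C_1}\cap W_{C_2}=W_0$,
\[ W_{C'}\cap(W_{C''}+W_{C_2})=W_{C'}\cap(W_{C''}+W_0). \]
So $\{C',C''\cup C_2\}$ is a cut of $C$ with the same plane, and adjoining the same pair of gain $-1$ to $C'$ gives a balanced system. By Lemma~\ref{lm:Cut}(1), the other summand is balanced too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Structure}]
Either condition implies evenness: the first by Example~\ref{ex:Complex}, and the second by Theorem~\ref{thm:Forms}. Conversely, let $C$ be even and apply Lemma~\ref{lm:NoCut}. In the isotropic case, take the real or imaginary part of the relation.

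In the split case, group the elements of $C$ by the value of $\tau_e^2$. The corresponding subspaces of $W_C$ form a direct sum. As $C$ is critical, there is only one group, so $\theta$ has exactly two eigenvalues $\pm\tau$. After conjugating some coordinates, the $z_e$ span one eigenspace and the $\bar z_e$ span the other. These spans have the same dimension $|C|/2$. So the complex span of $V_C$ has real dimension $|C|=\dim_\RR V_C$, and hence equals $V_C$.
\end{proof}

\section{The function $r'$ for arbitrary matroids}\label{sec:Tropical}

Now let $N$ be any paired matroid of rank $m$, with rational gains, and put $\Sigma:=\Sigma(N)$. Without a representation, we need a new reason for the sparse sets to form a matroid.

\subsection{Sparse sets and the matroid fan}

\begin{lm}\label{lm:Fan}
A set $S$ is sparse if and only if $\dim\pi_S(\Sigma)=|S|$.
\end{lm}

\begin{proof}
The fan $\Sigma$ is a union of $m$-dimensional cones, one for each maximal chain of flats. The span of such a cone consists of the vectors that are constant on each layer $F_j\setminus F_{j-1}$. On this span, $\pi_S$ has the rows $v_e$ from \eqref{eq:v}. So one implication is Proposition~\ref{prop:Flag}.

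Conversely, suppose that the $v_e$ with $e\in S$ are independent. Elements from distinct layers are independent in $N$. Hence, for $S'\subseteq S$, the set $\hat{S'}$ meets at most $\rho(S')$ layers, and $|S'|\leq\rho(S')$. If $C\subseteq S$ is critical, then $\hat C$ meets exactly $|C|$ layers. Let $f(w)$ be the determinant with rows $\delta_{h(e)}-w_e\delta_{h(\bar e)}$, $e\in C$, restricted to these layers. Each monomial of $f$ comes from a selection that meets each of these layers once, and such a selection is independent. So $f$ would be pure if $C$ were balanced. But $f(1,\ldots,1)=0$, as all row sums then vanish, while $f(\lambda)\neq0$.
\end{proof}

\subsection{Intersection numbers}
Let $\psi_1,\ldots,\psi_m$ be functions on $\RR^{\hat E}$, each a maximum of finitely many rational linear functions. Write $[\psi_1\cdots\psi_m]$ for the degree of their tropical intersection product with $\Sigma$ \cite{AR}. It is symmetric, multilinear and nonnegative. If $\psi_j=\max(0,\varphi_j)$ with $\varphi_j$ linear, then by the projection formula it is the degree of the map $(\varphi_1,\ldots,\varphi_m):\Sigma\to\RR^m$. In that case it is positive exactly when the $\varphi_j$ are independent on some cone of $\Sigma$.

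We need the Alexandrov--Fenchel inequality for matroid fans: for $m\geq 2$,
\begin{equation}\label{eq:AF}
[\psi_1\psi_2\psi_3\cdots\psi_m]^2\geq[\psi_1\psi_1\psi_3\cdots\psi_m]\,[\psi_2\psi_2\psi_3\cdots\psi_m].
\end{equation}
It originates in \cite{AHK}. In this generality it follows from \cite{Ross}, where it is shown that Bergman fans are Lorentzian, that this is preserved under changes of the fan structure, and that convex divisors on Lorentzian fans satisfy \eqref{eq:AF}. These sources work modulo the all-one vector; in that convention, $\Sigma$ is the fan of $N$ with a coloop added.

\subsection{Proof of Theorem~\ref{thm:Tropical}}

\begin{proof}
By Lemma~\ref{lm:Fan}, $\dim\pi_S(\Sigma)$ is the maximal size of a sparse subset of $S$. So by Proposition~\ref{prop:Rank} it suffices to prove that the sparse sets form a matroid. They are closed under taking subsets. By \cite[Theorem 39.1]{Sch}, it is then enough to show the following: if $e,f,g\notin J$ are distinct and $J+e$ and $J+f+g$ are sparse, then $J+e+f$ or $J+e+g$ is sparse.

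Put $\psi_s:=\max(0,u_s-\lambda_su_{\bar s})$ for $s\in E$, and $\eta:=\sum_{t\in\hat E}\max(0,u_t)$. The coordinates $u_t$ span the linear functions on each cone. So for $|S|\leq m$, Lemma~\ref{lm:Fan} shows that $S$ is sparse if and only if $[\eta^{m-|S|}\prod_{s\in S}\psi_s]>0$. Define
\[ \langle\psi,\psi'\rangle:=\Big[\psi\,\psi'\,\eta^{m-|J|-2}\prod_{s\in J}\psi_s\Big],\qquad\xi:=\psi_f+\psi_g. \]
Our hypotheses give $\langle\psi_e,\eta\rangle>0$ and $\langle\xi,\xi\rangle>0$. If neither $J+e+f$ nor $J+e+g$ is sparse, then $\langle\psi_e,\xi\rangle=0$. For rational $\tau>0$, inequality \eqref{eq:AF} now gives
\[ \tau^2\langle\eta,\xi\rangle^2=\langle\psi_e+\tau\eta,\xi\rangle^2\geq\langle\psi_e+\tau\eta,\psi_e+\tau\eta\rangle\langle\xi,\xi\rangle\geq2\tau\langle\psi_e,\eta\rangle\langle\xi,\xi\rangle, \]
which fails for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Braid}]
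Take $N=M\oplus M$ with gains $-1$. Then $\Sigma(N)=\Sigma(M)\times\Sigma(M)$, and $\eps\equiv1$ as in Example~\ref{ex:Complex}. For any subspace $R$, Theorem~\ref{thm:Tropical} and projection to $\RR^E/R$ give
\[ r'(E)=\dim(\Sigma(M)+\Sigma(M))\leq\dim R+2\big(\dim(\Sigma(M)+R)-\dim R\big). \]
Now let $R$ consist of the vectors that are constant on the parts of a partition $\{P_1,\ldots,P_k\}$ attaining $r'(E)$. Then $\Sigma(M)+R\subseteq\prod_j\Sigma(M|P_j)$. So the right-hand side is at most $\sum_j(2\operatorname{rk}_M(P_j)-1)=r'(E)$.
\end{proof}

\section{Computing $r'$}\label{sec:Algorithm}

\subsection{Proof of Theorem~\ref{thm:Algorithm}}
Chatterjee, Ghosh, Gurjar and Raj \cite[Theorem 1.2]{CGGR} give a deterministic polynomial-time algorithm that decides whether two square matrices over a field have the same corresponding principal minors.

\begin{proof}
We test whether a set $S$ is sparse as follows.
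\begin{enumerate}
\item Search for an independent selection $T$ of $S$ by matroid intersection \cite[Ch.~41]{Sch}. If there is none, then $S$ is not sparse.
\item Extend $T$ to a basis and compute the exchange digraph. Read off the critical subsets of $S$, at most $|S|$ in number, using Lemma~\ref{lm:Terminal}.
\item For each of them, compute the matrices $K$ and $\Lambda$ of \S\ref{ssec:Minors}, and compare the principal minors of $K$ and $\Lambda K$. By \eqref{eq:PME}, the set $S$ is sparse if and only if every comparison finds a difference.
\end{enumerate}
Each matrix $K$ is obtained from the input by a single change of basis, so it has polynomial bit-length. By Theorem~\ref{thm:Forms}, we now have a polynomial-time independence test for the matroid $M'$ of sparse sets. The greedy algorithm finds a basis, whose size is $r'(E)$. Another $O(|E|^2)$ tests give its fundamental circuits, and hence the components of $M'$. By Proposition~\ref{prop:Rank}, these form the required partition.
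\end{proof}

\subsection{Two limits}
The algorithm of \cite{DEPRY} needs only a rank oracle, whereas ours reads the matrix. For arbitrary paired matroids an oracle does not suffice, as a construction from \cite[\S6.1]{HIMOS} shows.

\begin{prop}
Let $n=|E|\geq3$ and let all gains be $-1$. A deterministic algorithm that computes $r'(E)$ for all paired matroids from a rank oracle needs at least $2^{n-1}$ queries in the worst case.
\end{prop}

\begin{proof}
Let $\mathcal H$ consist of the $2^{n-1}$ selections of $E$ of gain $-1$. Any two share at most $n-2$ elements. So each $\mathcal H'\subseteq\mathcal H$ is the set of circuit-hyperplanes of a sparse paving matroid of rank $n$ on $\hat E$. In this matroid $\rho(S)=\min(2|S|,n)$, so $E$ is the only critical set. Thus $r'(E)=n-1$ for $\mathcal H'=\mathcal H$, while $r'(E)=n$ for $\mathcal H'=\mathcal H\setminus\{T\}$ with $T\in\mathcal H$. The two rank functions differ only at $T$, so on the first input every $T\in\mathcal H$ must be queried.
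\end{proof}

One can also define the amoeba of a real subspace of $(\RR^3)^E$, using the Euclidean norm on each block. Its dimension is at least as hard to compute as the generic rank of a matrix of linear forms. The latter is Edmonds' problem, and a deterministic polynomial-time algorithm for it would imply circuit lower bounds \cite{KI}.

\begin{prop}\label{prop:Three}
Let $L=(L_{jk})$ be an $n\times n$ matrix of rational linear forms in $x_1,\ldots,x_d$. In polynomial time one can construct a rational subspace of a power of $\RR^3$ whose amoeba has dimension $d+1+2n^2+\operatorname{rk}_{\QQ(x)}L$.
\end{prop}

\begin{proof}
Take further real variables $u,y_k,s_{jk},t_{jk}$, and consider the subspace parametrised by the blocks
\[ (x_l,0,0),\quad(u,0,0),\quad(y_k,s_{jk},t_{jk}),\quad(y_k+L_{jk},\,s_{jk}+u,\,t_{jk}),\quad\Big(\sum_ks_{jk},0,0\Big). \]
We compute the rank of the differentials of the squared norms at a general point. The first two types span $dx_1,\ldots,dx_d,du$, and we work modulo these. Subtracting the third type from the fourth gives the $n^2$ independent forms $2(L_{jk}\,dy_k+u\,ds_{jk})$. After this, only the third type involves the $dt_{jk}$, so it contributes another $n^2$. Modulo the previous forms, the last type gives nonzero multiples of $\sum_kL_{jk}\,dy_k$ for $j=1,\ldots,n$. These contribute the rank of $L$.
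\end{proof}

\end{document}
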